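# Survival without percolation for the contact process on transitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contact process survives above a critical rate $\lambda_1$, and the infected vertices of its upper invariant measure percolate above a rate $\lambda_p\ge\lambda_1$. Liggett and Steif asked whether this inequality is strict on $\mathbb Z^d$, and Fernley and Jacob recently showed that it is strict on regular trees. We prove
$$\lambda_1<\lambda_p$$
on every transitive graph whose balls grow at least like $\exp(n^\alpha)$ for some $\alpha>0$. This covers all nonamenable transitive graphs, all Cayley graphs of exponential growth, and examples of intermediate growth. We also prove it on sufficiently spread-out lattices in every dimension $d\ge5$. In both settings the result persists when vertices within any fixed distance count as adjacent.

## 1 Introduction

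Just above its threshold, an endemic infection occupies a small fraction of the population, and one expects the infected individuals to form small scattered groups. Low density does not by itself imply this. Near the threshold the infection is correlated over long distances, and a sparse correlated set can have infinite components. This paper confirms the expected picture on a large class of graphs.

Let $G=(V,E)$ be an infinite, connected, vertex-transitive graph of finite degree $\Delta$, with root $o$ and balls $B(x,n)$. Place recovery marks at rate $1$ on each vertex and arrows at rate $\lambda$ on each directed edge. We write $(x,s)\rightsquigarrow(y,t)$ if there is an infection path between these points, that is, a path which moves forward in time, may follow arrows and meets no recovery mark. The contact process started from $x$ is $\xi^x_t=\{y:(x,0)\rightsquigarrow(y,t)\}$, and $\xi_t=\xi^o_t$. By self-duality, the upper invariant measure is the law of
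$$X_\lambda=\{x\in V:\xi_t^x\ne\varnothing\text{ for all }t\}.$$
The thresholds to be compared are
$$\lambda_1=\sup\{\lambda:\mathbb P(o\in X_\lambda)=0\},\qquad \lambda_p=\sup\{\lambda:\text{a.s. all components of }X_\lambda\text{ are finite}\}.$$
We always have $0<\lambda_1<\infty$ and $\lambda_1\le\lambda_p$.

Liggett and Steif [15] proved $\lambda_p<\infty$ on $\mathbb Z^d$ for $d\ge2$ and asked whether $\lambda_1<\lambda_p$. Van den Berg [4] proved that the transition at $\lambda_p$ is sharp on $\mathbb Z^2$. Ráth and Valesin [18] separated the thresholds in a model where the infection has a large range while percolation uses only nearest-neighbour edges. Fernley and Jacob [8] proved $\lambda_1<\lambda_p$ on regular trees, with infection and percolation using the same edges. Their proof rests on two features of a tree: its vertices are cut points, and the decay rate of hitting probabilities at $\lambda_1$ is known exactly. We show that a lower bound on volume growth is enough.

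## 2 Results

For $r\ge1$, let $\mathcal C_r$ be the component of $o$ in $X_\lambda$ when vertices at distance at most $r$ are declared adjacent. It is empty if $o\notin X_\lambda$.

**Theorem 2.1.** *Suppose that for some $\alpha\in(0,1]$,*
$$|B(o,n)|\ge\exp(n^\alpha)\quad\text{for all large }n.\tag{2.1}$$
*Then:*

*(a) $\lambda_1<\lambda_p$;*

*(b) for every $r\ge1$, $\mathbb E|\mathcal C_r|\to0$ as $\lambda\downarrow\lambda_1$.*

Part (a) follows from part (b) with $r=1$.

**Theorem 2.2.** *Let $d\ge5$, and let $G$ be the graph on $\mathbb Z^d$ in which $x\sim y$ when $0<\|x-y\|_\infty\le R$. If $R\ge R_0(d)$, then (a) and (b) of Theorem 2.1 hold.*

Unlike in [18], percolation in Theorem 2.2 may use every edge available to the infection, and longer ones too.

Both theorems come from a single criterion. At $\lambda=\lambda_1$, set
$$P_t(x,y)=\mathbb P(y\in\xi^x_t),\qquad m_t=\mathbb E|\xi_t|,\qquad \pi_t=\sup_{x,y}P_t(x,y),\qquad \rho_t=\mathbb P(\xi_t\ne\varnothing).$$

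**Theorem 2.3.** *Suppose that for some $\eta\in(0,1)$, as $t\to\infty$,*
$$m_t\le t^{o(1)}\qquad\text{and}\qquad \pi_t=O(t^{-2-\eta}).\tag{H}$$
*Then $m_t\asymp1$, $\rho_t\asymp1/t$, and (a) and (b) of Theorem 2.1 hold.*

**Theorem 2.4.** *Under (2.1) we have $m_t\le t^{o(1)}$, and $\pi_t=O(t^{-\beta})$ for every $\beta$.*

*Remark 2.5.* Theorem 2.1 assumes neither nonamenability nor unimodularity, and it has no small parameter. It applies to products of trees with lattices, to transitive hyperbolic tessellations, and to lamplighter groups and Grigorchuk's group with any finite generating set. Grigorchuk's gap conjecture [9] asserts that a Cayley graph can fail (2.1) only by having polynomial growth.

*Remark 2.6.* In the main examples $\lambda_p$ is finite. If $G$ has edge isoperimetric constant $h>0$, comparison with a birth–death chain gives $\mathbb P(S\cap X_\lambda=\varnothing)\le(\lambda h)^{-|S|}$, and Peierls' argument applies. A Cayley graph with a generator of infinite order is a disjoint union of lines, so by [15] the set $X_\lambda$ dominates a product measure whose density tends to $1$ with $\lambda$. If the growth is superlinear, this measure eventually percolates [7].

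*Remark 2.7.* We do not settle the original nearest-neighbour question on $\mathbb Z^d$. For $d\ge5$, Theorem 2.3 reduces it to the mean-field bounds (H), which are expected to hold there. They are not expected for $d\le4$.

## 3 Methods of proofs

The simplest way to rule out percolation is to dominate $X_\lambda$ by a sparse product measure. The elementary domination has density $\lambda\Delta/(1+\lambda\Delta)$, which is at least $1/2$ for $\lambda\ge\lambda_1$ and is therefore too weak. We argue as follows instead.

- For Theorem 2.3, we group surviving vertices according to whether their infection paths have merged by time $\sqrt T$, and again by time $T$. A path in $X_\lambda$ can then be cut into blocks with disjoint witnesses. The expected number of ways to traverse one block tends to zero as $T\to\infty$.

- Theorem 2.2 follows from Theorem 2.3. Indeed, van der Hofstad and Sakai [10, Theorem 1.1] prove that for $d>4$ and $R\ge R_0(d)$, $m_t$ is bounded and $\pi_t=O(t^{-d/2})$.

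- For Theorem 2.4 we construct *relays*. These are algorithms which inspect at most $M$ cells of the graphical representation and, with probability at least $1/M$, find a descendant of the starting point. We show that the descendant can be made to perform more random walk steps than any fixed power of $\log M$. Under (2.1), its position is then spread over more vertices than any fixed power of $M$. The idea of amplifying such rules until their spread outgrows their cost comes from the "local endpoint maps" in OpenAI's proof of nonuniqueness for Bernoulli percolation on nonamenable graphs [17]. Our construction uses the Markov property in place of their exchanges between independent configurations, and it needs no spectral gap. No result of [17] is used.

- Theorem 2.1 follows from Theorems 2.3 and 2.4.

Section 4 collects standard bounds and Section 5 constructs the relays. Theorem 2.4 is proved in Section 6, and Theorem 2.3 in Sections 7 and 8.

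## 4 First bounds at $\lambda_1$

Unless stated otherwise, $\lambda=\lambda_1$. Constants $C,c>0$ may depend on $G$ and on parameters declared fixed. A kernel on $V$ is *invariant* if it is invariant under $\operatorname{Aut}(G)$, and $\|K\|_\infty$ denotes the supremum of its entries. We put $\bar m_t=\sup_{s\le t}m_s$.

The kernel $P_t$ is symmetric by self-duality. Entrywise, $e^{-s}P_t\le P_{t+s}\le P_tP_s$.

A superscript $\varepsilon>-1$ indicates recovery rate $1+\varepsilon$. Up to a time change, this is the process with $\lambda=\lambda_1/(1+\varepsilon)$. A given path of duration $t$ avoids extra recovery marks of rate $\varepsilon'-\varepsilon$ with probability $e^{-(\varepsilon'-\varepsilon)t}$. Hence
$$P^{\varepsilon'}_t\ge e^{-(\varepsilon'-\varepsilon)t}P^\varepsilon_t,\qquad \rho^{\varepsilon'}_t\ge e^{-(\varepsilon'-\varepsilon)t}\rho^\varepsilon_t\qquad(\varepsilon<\varepsilon').\tag{4.1}$$

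**Lemma 4.1.** *We have $m_t\ge1$ for all $t$, $m_t=e^{o(t)}$, and $\rho_t\ge c/t$ for $t\ge1$.*

*Proof.* If $m_t<1$, then $m_t^{-\varepsilon}<1$ for small $\varepsilon>0$. Submultiplicativity would then make a supercritical process die out.

Aizenman and Jung [1] prove, on every transitive graph, that $\int_0^\infty m_t^\varepsilon\,dt<\infty$ for $\varepsilon>0$, and that $\mathbb P(o\in X_\lambda)\ge c(\lambda-\lambda_1)$ for $\lambda$ slightly above $\lambda_1$. By (4.1), the first fact gives $m_t=e^{o(t)}$. The second gives $\rho_t\ge c\varepsilon e^{-\varepsilon t}$ for small $\varepsilon$, and we take $\varepsilon$ of order $1/t$. ∎

We use the BK inequality for infection paths [14, Theorem B.21] through tree-graph bounds, as in [2, 3]. Two infection paths can join or part only at an arrow. Cutting a finite union of paths at these junctions leaves a diagram of disjoint pieces. Let $\bar P_t(x,y)$ be the sum of $P_t(x',y')$ over $x'\in B(x,1)$ and $y'\in B(y,1)$. Its row and column sums are at most $Cm_t$, and its entries are at most $C\pi_t$.

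The Mecke formula for the arrows and BK for the pieces give the following *diagram bound*. To bound the probability that a diagram is present, take a factor $C\bar P$ for each piece, or $C\rho$ for a final piece that only has to survive. Then sum over the positions of the junctions and integrate over their times. Coinciding endpoints count as a junction at the initial or final time, where the time integrals carry unit atoms.

For $\lambda\le\lambda_1$, the diagram bound gives
$$\sum_{x',z}\mathbb P(z\in\xi^x_t\cap\xi^{x'}_t)\le C(1+t)\bar m_t^3\tag{4.2}$$
and
$$\mathbb P(w\in\xi^x_t,\,w'\in\xi^{x'}_t)\le P_t(x,w)P_t(x',w')+\mathsf C_t(x,x';w,w'),\qquad \sum_{x',w,w'}\mathsf C_t\le C(1+t)^2\bar m_t^5.\tag{4.3}$$
Here $\mathsf C_t$ is the probability that the two connections are realised by intersecting paths. To bound it, keep the second path only before its first and after its last intersection with the first path.

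Finally, recall the modular function $\mu:V^2\to(0,\infty)$ from [16, Section 8.2]. It is invariant, is at most $\Delta$ on edges, and satisfies $\mu(x,y)\mu(y,z)=\mu(x,z)$. For every invariant $f\ge0$,
$$\sum_xf(x,o)=\sum_yf(o,y)\mu(o,y).\tag{4.4}$$
The graph is unimodular when $\mu\equiv1$. The next bound adapts an argument of Hutchcroft [11].

**Lemma 4.2.** *For $\lambda\le\lambda_1$, the infection from $o$ ever reaches $\{y:\mu(o,y)\ge\ell\}$ with probability at most $1/\ell$.*

*Proof.* Let $q$ be the probability of doing so by time $t$. By restarting $k$ times, the infection reaches a vertex with $\mu(o,y)\ge\ell^k$ by time $kt$ with probability at least $q^k$. That vertex stays infected for a further unit of time with probability at least $1/e$. Since $\mathbb E\sum_{y\in\xi_s}\mu(o,y)=m_s$ by (4.4),
$$(q\ell)^k\le e\int_0^{kt+1}m_s\,ds=e^{o(k)}.$$
Thus $q\ell\le1$. ∎

## 5 Lower bounds on the spread of the infection

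### 5.1 Searches and relays

In this section a *point* is a pair $(x,k)$ with $k$ an integer. The *cell* $(v,k)$ consists of the recovery marks at $v$ and the arrows out of $v$ during $[k,k+1)$. Different cells are independent.

A *search* from $(x,k)$ is a randomised algorithm that reads cells one at a time. It may read $(v,j)$ only when it knows, from the cells already read, that the infection from $(x,k)$ visits $v$ during $[j,j+1)$. A search is defined from every point, and its law is invariant under automorphisms and integer time shifts. Copies started from different points use independent auxiliary randomness.

A *relay* is a search that either fails or outputs a point $(y,k')$ with $k'>k$. In the second case, the cells read must certify $(x,k)\rightsquigarrow(y,k')$ and must all lie before time $k'$. The *kernel* of a relay is
$$K(x,y)=\mathbb P(\text{the output vertex is }y\mid\text{success}).$$
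An *$M$-relay* reads at most $M$ cells and succeeds with probability at least $1/M$. Its duration $k'-k$ is at most $M$.

The graphical representation after the output time is independent of the relay. So if relays are run one after another, their success probabilities multiply and their kernels compose.

Let $Q$ be the kernel of lazy simple random walk. It is the kernel of a relay of duration one. To see this, sample $y\sim Q(x,\cdot)$, require no recovery at $x$ or $y$ and an arrow from $x$ to $y$ if $y\neq x$, and toss a coin to make the success probability independent of $y$.

**Lemma 5.1.** *Let $\lambda\le\lambda_1$. Run a search reading at most $M$ cells from every vertex at a common time.*

*(a) Suppose that the search accepts with probability $p$. Let $\psi$ be the fraction of vertices in a finite nonempty set $U$ whose search accepts. Then for $k\ge1$,*
$$\mathbb E\psi^k\le p\,\big(p+CkM^3/|U|\big)^{k-1}.$$

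*(b) Suppose that the search is a relay with success probability $u$ and kernel $K$. The probability that the relays from $x,x'$ output $y,y'$ is at most $u^2K(x,y)K(x',y')+\mathsf D(x,x';y,y')$, where*
$$\sum_{y,y'}\mathsf D\le1,\qquad\sum_{x',y,y'}\mathsf D\le CM^3.$$

*Proof.* The search from $o$ reads only vertices with $\mu(o,\cdot)\le\Delta^M$. By Lemma 4.2, the largest value of $\mu(o,\cdot)$ that it meets has mean at most $1+M\log\Delta$. By (4.4), the expected number of searches reading a given cell is therefore at most $CM^2$.

Condition on the runs from $j$ vertices, which have read a set $S$ of at most $jM$ cells. Resampling $S$ produces a configuration independent of these runs. A search from another vertex behaves identically in the two configurations unless it reads a cell of $S$. The probabilities of this, summed over starting vertices, total at most $CjM^3$.

For (a), write $\mathbb E\psi^k$ as the probability that $k$ independent uniform vertices of $U$ all accept, and expose their runs in turn. For (b), let $\mathsf D$ be the probability that the two relays give the stated outputs and read a common cell. ∎

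Let $\Phi$ be a relay with kernel $K$. Another relay *repeats $\Phi$ $n$ times with error $\delta$* if each row of its kernel is within total variation distance $\delta$ of the corresponding row of
$$L_0KL_1K\cdots KL_n$$
for some invariant stochastic kernels $L_i$. An $n$-fold repetition with error $\delta$, itself repeated $n'$ times with error $\delta'$, gives an $nn'$-fold repetition with error $n'\delta+\delta'$.

Plain concatenation repeats an $M$-relay $n$ times but may reduce the success probability to $M^{-n}$. We now do much better.

### 5.2 Two ways of repeating a relay

Fix an integer $A\ge30$. Call a positive integer $\tau$ *explosive* if
$$\mathbb P\Big(\sup_{t\le4\tau}|\xi_t|\ge\tau^A\Big)\ge\tau^{-4},$$
and *quiet* otherwise.

While $|\xi_t|\le N$, infections occur at rate at most $\lambda\Delta N$. So for large $\tau$, following the infection until time $4\tau$ or until its size reaches $N$ takes at most $\tau^2N$ cells, except with probability $e^{-\tau}$. In particular, for large quiet $\tau$,
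$$\mathbb P\big(\text{the infection visits more than }\tau^{A+2}\text{ cells before time }4\tau\big)\le2\tau^{-4}.\tag{5.1}$$

**Lemma 5.2.** *Let $\tau$ be large and explosive, and let $1\le n\le A/6$ be an integer. Every $\tau^n$-relay is repeated $n$ times with error $1/\tau$ by some $\tau^{9n}$-relay.*

*Proof.* Put $M=\tau^n$, and let the given relay have success probability $u$ and kernel $K$.

Follow the infection until its size reaches $M^6$. Fail if this needs more than time $4\tau$ or more than $\tau^2M^6$ cells. Each vertex infected at that moment independently avoids recovery until the next integer time with probability at least $1/e$. Choose uniformly a set $U$ of $\lceil M^6/4\rceil$ vertices that do so, and fail if there are too few. This stage succeeds with probability at least $c\tau^{-4}$.

At that integer time, start the given relay from every vertex of $U$. Order the successes by output time, breaking ties uniformly. Choose $J$ uniformly from $\{1,\dots,\lceil2u|U|\rceil\}$ and output the $J$th success, if there is one. This can be done without reading beyond the output time: run all the relays below a time ceiling, and raise the ceiling one unit at a time.

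Let $\psi$ be the fraction of successes. If every success could be selected, the resulting kernel would be $LK$, where $L$ is the law of a uniform vertex of $U$. The proportion of mass lost by the cutoff is at most
$$\frac{\mathbb E(\psi-2u)_+}{u}\le\frac{\operatorname{Var}\psi}{u^2}\le\frac{CM^3}{u|U|}\le CM^{-2},$$
by Lemma 5.1(a).

This relay reads at most $2M^8$ cells and succeeds with probability at least $c\tau^{-4}\ge\tau^{-5}$. Concatenating $n$ copies of it proves the lemma. ∎

At quiet scales we instead launch the relay at many different times.

**Lemma 5.3.** *Fix $n\ge1$. Let $M$ be a large integer, let $\tau\ge2M$ be quiet, and put*
$$\Gamma=\frac{\sup_{s\le4\tau}s\rho_s}{\tau\rho_{4\tau}}.$$
*Assume one of the following:*

*(i) $\tau\rho_{4\tau}\ge M^2$;*

*(ii) $\tau=M^{A^2}$, the scale $M^5$ is quiet, and $s\rho_s\le M^3$ for all $s\le4\tau$.*

*Let $1/\tau\le\delta\le c$. Then every $M$-relay $\Phi$ is repeated $n$ times with error $C\delta$ by a relay that reads at most $(n+1)\tau^{A+2}$ cells and succeeds with probability at least*
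$$\frac c\tau\Big(\frac{c\,\delta}{\Gamma^3\log\tau}\Big)^n.$$

*Proof.* Let $u\ge1/M$ be the success probability of $\Phi$, and $K$ its kernel. Write $\rho=\rho_{4\tau}$ and $I=\{2\tau,\dots,3\tau-1\}$. Note that $\Gamma\ge4$, that $\tau\rho\ge c$, and that $\rho_s\le\Gamma\tau\rho/s$ for $s\le4\tau$. Set $N=1$ in case (i) and $N=M^{20(A+2)}$ in case (ii).

For points $\mathbf x=(x,k)$ and $\mathbf y=(y,k+t)$, let $S$ be the set infected from $\mathbf x$ at time $k+t$, and put
$$w(\mathbf x,\mathbf y)=\frac{\mathbf 1\{t\in I,\ y\in S,\ |S|\ge N\}}{|S|},\qquad R=\mathbb E\sum_{\mathbf y}w(\mathbf x,\mathbf y)=\sum_{t\in I}\mathbb P(|\xi_t|\ge N),$$
with $w=0$ when $S$ is empty.

*Step 1: $R\ge\tau\rho/2$.* This is clear in case (i). In case (ii), take $s=2M^3N$, so that $N\rho_s\le1/2$. An infection with fewer than $N$ vertices then dies within time $s$ with probability at least $1/2$. Therefore
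$$\sum_{t\in I}\mathbb P(0<|\xi_t|<N)\le2\sum_{t\in I}(\rho_t-\rho_{t+s})\le2s\rho_{2\tau}\le2M^{20A+46-A^2}.$$
This tends to zero, while $\sum_{t\in I}\rho_t\ge\tau\rho\ge c$.

*Step 2: a second moment.* Attach a copy of $\Phi$ to every point $\mathbf y$, and call its output $\Phi(\mathbf y)$. Say that $\mathbf y$ is *good for* $\mathbf x=(x,k)$ if this copy succeeds and the infection from $\Phi(\mathbf y)$ is alive at time $k+4\tau$. Define
$$Y(\mathbf x)=\sum_{\mathbf y\text{ good for }\mathbf x}w(\mathbf x,\mathbf y)\le\tau.$$
We claim that
$$\mathbb EY^2\le C\,\Gamma^3u^2\tau^2\rho^3\log\tau.\tag{5.2}$$

Take $k=0$ and write $Y=\sum_{t\in I}\phi_t$, where $\phi_t$ collects the points $\mathbf y$ at time $t$. Let $\mathcal F_t$ contain the cells before time $t$ and the auxiliary randomness of the points before time $t$. The output of a good point must survive for time at least $\tau-M\ge\tau/2$. Hence
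$$\mathbb E[\phi_t\mid\mathcal F_t]\le u\rho_{\tau/2},\qquad \mathbb E\phi_t\le\rho_{2\tau}\,u\rho_{\tau/2}\le\Gamma^2u\rho^2.$$

Suppose $t'+M<t$. In the definition of $\phi_{t'}$, ask for survival only until time $t$. This gives a larger variable, which is $\mathcal F_t$-measurable and has mean at most $\rho_{2\tau}u\rho_{t-t'-M}$. Thus
$$\sum_{t'+M<t}\mathbb E\phi_{t'}\phi_t\le\tau\,\Gamma^2u^2\rho^2\sum_{s=1}^{\tau}\rho_s\le C\,\Gamma^3u^2\tau^2\rho^3\log\tau.$$

For nearby times we show that $\phi_t\le Cu\tau\rho/M$, except with probability $\tau^{-10}$. In case (i) this follows from $\phi_t\le1$.

In case (ii), consider the search that follows the infection for time $4M^5$, and accepts if the infection survives or if $M^{5(A+2)}$ cells do not suffice. It accepts from every good point. By (5.1), it accepts with probability at most $\rho_{4M^5}+2M^{-20}\le M^{-2}$. Condition on $\xi_t=U$ with $|U|\ge N$, and apply Lemma 5.1(a) to the moment of order $\lceil10\log\tau\rceil$. Markov's inequality gives $\phi_t\le6M^{-2}\le Cu\tau\rho/M$, except with probability $\tau^{-10}$.

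In both cases,
$$\sum_{|t-t'|\le M}\mathbb E\phi_{t'}\phi_t\le3M\sum_t\mathbb E\phi_t^2\le C\,\Gamma^2u^2\tau^2\rho^3+3M\tau^{-9}.$$
Since $u^2\tau^2\rho^3\ge c\tau^{-3}$, this proves (5.2).

*Step 3: the new relay.* Put
$$\bar Y=\frac{\tau\,\mathbb EY^2}{\delta uR^2},$$
and let $\mathbf x_0$ be the starting point. For $i=1,\dots,n$, do the following.

1. Follow the infection from $\mathbf x_{i-1}$ for time $4\tau$. Fail if this takes more than $\tau^{A+2}$ cells.
2. These cells and the auxiliary randomness determine $Y(\mathbf x_{i-1})$. Fail if $Y(\mathbf x_{i-1})>\bar Y$.
3. Select a point $\mathbf y_i$ that is good for $\mathbf x_{i-1}$, each with probability $w(\mathbf x_{i-1},\mathbf y_i)/\bar Y$, and fail with the remaining probability. Put $\mathbf x_i=\Phi(\mathbf y_i)$.

Finally, choose $t\in I$ uniformly and follow the infection from $\mathbf x_n$ for time $t$, with the same limit on cells. If at least $N$ vertices are then infected, output a uniformly chosen one as $\mathbf y_{n+1}$. Otherwise fail. The output time is at least $4\tau$ after the time of $\mathbf x_{n-1}$, so this is a relay.

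Condition on the graphical representation and the copies of $\Phi$. Unless a sequence $(\mathbf y_1,\dots,\mathbf y_{n+1})$ violates a limit on cells or on $Y$, it is selected with probability
$$\frac1{\tau\bar Y^n}\prod_{i=1}^{n+1}w(\mathbf x_{i-1},\mathbf y_i)\prod_{i=1}^n\mathbf 1\{\Phi\text{ succeeds from }\mathbf y_i\}.\tag{5.3}$$
No indicator of goodness is needed, because $w(\mathbf x_i,\mathbf y_{i+1})>0$ already forces $\mathbf y_i$ to be good for $\mathbf x_{i-1}$.

Once all the points $\mathbf x_i,\mathbf y_i$ are specified, the factors in (5.3) depend on disjoint time intervals. So the sum of (5.3) over all sequences has expectation
$$\frac R\tau\Big(\frac{Ru}{\bar Y}\Big)^n.$$
Normalising gives a probability measure $\widetilde{\mathbb P}$ on configurations together with sequences. Under it, the output vertex has kernel exactly $L(KL)^n$, where $L$ is the spatial marginal of $\mathbb Ew/R$.

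It remains to bound the $\widetilde{\mathbb P}$-probability of a violation. A violation at stage $i\le n$ is an event $F$ determined by the time window of length $4\tau$ starting at $\mathbf x_{i-1}$. The factors before $\mathbf x_{i-1}$ and after $\mathbf y_{i+1}$ are independent of that window. The remaining factors, summed over $\mathbf y_i$ and $\mathbf y_{i+1}$, are at most $\tau Y(\mathbf x_{i-1})$. Hence
$$\widetilde{\mathbb P}(F)\le\frac{\tau\,\mathbb E[Y\mathbf 1_F]}{uR^2}.$$
For $F=\{Y>\bar Y\}$ this is at most $\delta$. For the limit on cells it is at most $CM\tau^{-2}\le C\delta$, by (5.1). At the final stage the limit on cells is violated with probability at most $2\tau^{-3}/R$.

The total error is therefore at most $C\delta$. By Step 1 and (5.2),
$$\frac{Ru}{\bar Y}=\frac{\delta u^2R^3}{\tau\,\mathbb EY^2}\ge\frac{c\,\delta}{\Gamma^3\log\tau},$$
which gives the stated success probability. ∎

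### 5.3 Amplification

**Proposition 5.4.** *For every integer $\gamma\ge1$ there are constants $b\geq2$, $C$ and $c$ with the following property. For all large integers $M$, every $M$-relay is repeated $n$ times with error $M^{-c}$ by some $M^b$-relay, for some $n\in[b^\gamma,C]$.*

*Proof.* Choose an integer $k$ with $2k(k-1)\ge(4k+2)\gamma$. Set
$$J=2(4k+2)\gamma+1,\qquad A=9^J,\qquad b=A^{4k+2},\qquad M_j=M^{A^{4j}},\qquad\delta=M^{-1/b^\gamma}.$$
An $M$-relay is also an $M'$-relay for every $M'\ge M$. There are three cases.

*Case 1: some $\tau\in[M,M_k]$ is explosive.* Regard the relay as a $\tau$-relay, and apply Lemma 5.2 successively with $n=1,9,\dots,9^{J-1}$. The result is a $\tau^A$-relay with $9^{J(J-1)/2}=b^\gamma$ repetitions.

*Case 2: all these scales are quiet, and $s\rho_s>M^3$ for some $s\le M_k$.* Let $s^*$ maximise $s\rho_s$ on $[0,M_k]$, and put $\tau=\lfloor s^*/4\rfloor$. Then $2M\le\tau\le M_k$ and $5\tau\rho_{4\tau}\ge s^*\rho_{s^*}>M^3$. So condition (i) of Lemma 5.3 holds, with $\Gamma\le5$. Taking $n=b^\gamma$ gives a relay with success probability at least $\tau^{-1}M^{-2}$, and it is an $M^b$-relay.

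*Case 3: all these scales are quiet, and $s\rho_s\le M^3$ for all $s\le M_k$.* For $j=1,\dots,k-1$, apply Lemma 5.3(ii) to the current $M_j$-relay, with $\tau=M_j^{A^2}$ and $n=A^{4j}$. By Lemma 4.1 we have $\Gamma\le CM^3$, a bound in terms of the original $M$ rather than $M_j$. The success probability is therefore at least
$$c\tau^{-1}M^{-11n}=c\tau^{-1}M_j^{-11},$$
and we obtain an $M_{j+1}$-relay. The total number of repetitions is $A^{2k(k-1)}\ge b^\gamma$.

In each case the total error is at most $C\delta$. ∎

The next proposition is the only place where volume growth is used.

**Proposition 5.5.** *Assume (2.1) and fix $\beta>0$. For all large $M$ there is an $M$-relay of deterministic duration whose kernel satisfies*
$$\sum_{j\ge0}\|K(LK)^j\|_\infty\le M^{-\beta}$$
*for every symmetric invariant stochastic kernel $L$.*

*Proof.* Fix an integer $\gamma\ge4(\alpha+2)/\alpha$. Put $M'=\lfloor M^{1/3}\rfloor$ and $M_0=\lceil\exp\sqrt{\log M}\,\rceil$.

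Regard the relay with kernel $Q$ as an $M_0$-relay. Apply Proposition 5.4 $i$ times, where $i$ is maximal subject to $M_0^{b^i}\le M'$. Then $b^i\asymp\sqrt{\log M}$, and the accumulated error is at most $(C+1)^iM_0^{-c}$, which tends to zero. We obtain an $M'$-relay whose kernel $K_1$ is within distance $1/10$ of
$$\Pi=L_0QL_1\cdots QL_D,\qquad D\ge c(\log M)^{\gamma/2}.$$

*The unimodular case.* All invariant stochastic kernels are doubly stochastic. By Lemma A.1, $\|\Pi\|_\infty\le3\exp(-c\log^2M)$. Reject outputs so as to keep the part $\min(K_1,\Pi)$ of the kernel, which has mass at least $9/10$. Then keep only the most likely duration, and append one step with kernel $Q$.

The result is an $M$-relay whose kernel ends with a factor $Q$ and satisfies $\|K\|_\infty\le2M'\|\Pi\|_\infty$. By Lemma A.1 again,
$$\|K(LK)^j\|_\infty\le\min\big\{\|K\|_\infty,\ 3\exp(-cj^{\alpha/(\alpha+2)})\big\}.$$
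The sum over $j$ is at most $C\|K\|_\infty^{1/2}\le M^{-\beta}$.

*The nonunimodular case.* For $y\sim\Pi(o,\cdot)$, the variable $\log\mu(o,y)$ is a sum of independent increments. Among these, $D$ have the same bounded nondegenerate law. By the Berry–Esseen theorem,
$$\Pi\big(o,\{y:M^{-\beta-1}<\mu(o,y)<M\}\big)\le\frac{C\log M}{\sqrt D}\longrightarrow0.$$
By Lemma 4.2, $K_1(o,\{y:\mu(o,y)\ge M\})\le M'/M$. So at least half of the mass of $K_1$ lies on $\{\mu\le M^{-\beta-1}\}$.

Keep only these outputs, and among them only the most likely duration. This is an $M$-relay, and by (4.4) its kernel has column sums at most $M^{-\beta-1}$. The column sums of $K(LK)^j$ are then at most $M^{-(\beta+1)(j+1)}$, which proves the claim. ∎

## 6 Upper bounds on $m_t$ and $\pi_t$

Assume (2.1) in this section. The two propositions below prove Theorem 2.4.

### 6.1 The expected size

If $m_t$ were large, we could use relays to scatter the infected vertices and make the process survive below $\lambda_1$. The second moment argument is in the spirit of Kesten's for oriented percolation, given in [6].

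**Proposition 6.1.** *We have $m_t\le t^{o(1)}$.*

*Proof.* Suppose not. Taking record values along the integers, we find $\kappa>0$ and arbitrarily large integers $t$ with $m:=m_t\ge t^\kappa$ and $\bar m_t\le em$. Put $M=\lfloor m^{1/6}\rfloor$. Take the relay of Proposition 5.5, with $\beta$ large in terms of $\kappa$. Let $K$ be its kernel and $h$ its duration.

The relay has finitely many possible outputs, and their probabilities are continuous in $\lambda$. So for some $\lambda<\lambda_1$, an extra rejection step gives a relay with the same kernel $K$ and success probability $u\ge1/(2M)$. We may also arrange that $m':=\mathbb E|\xi_t|\ge m/2$ at this $\lambda$. We work at this $\lambda$ for the rest of the proof, and put $L=P_t/m'$.

Define the random matrix
$$\omega(x,y)=\frac1{m'u}\,\#\{w\in\xi^x_t:\text{the relay from }(w,t)\text{ outputs }(y,t+h)\}.$$
It has mean $LK$. Its shifts $\omega_0,\omega_1,\dots$ by multiples of $t+h$ are independent. Let
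$$Z_k=\sum_y(\omega_0\cdots\omega_{k-1})(o,y).$$
Then $\mathbb EZ_k=1$, and $Z_k>0$ implies survival until time $k(t+h)$. A uniform bound on $\mathbb EZ_k^2$ would give survival at $\lambda<\lambda_1$, which is a contradiction.

Consider kernels on $V^2$. Let $\mathsf H(x,x';w,w')=\mathbb P(w\in\xi_t^x,w'\in\xi_t^{x'})/m'^2$. By (4.3) and Lemma 5.1(b), $\mathbb E[\omega\otimes\omega]\le\mathsf F+\mathsf U+\mathsf V$, where
$$\mathsf F=LK\otimes LK,\qquad\mathsf U=m'^{-2}\,\mathsf C_t\,(K\otimes K),\qquad\mathsf V=u^{-2}\,\mathsf H\mathsf D.$$
Since $\mathsf H(x,x';w,w')\le L(x,w)/m'$,
$$\mathsf V1\le CM^5/m\le1/4.$$
For $f\ge0$ on $V^2$, write $|f|_1=\sup_x\sum_{x'}f(x,x')$. Using $\mathsf H\le L\otimes L+m'^{-2}\mathsf C_t$ and the symmetry of $L$,
$$|\mathsf U1+\mathsf V1|_1\le Ct^2m^3+u^{-2}\big(CM^3+Ct^2m^3\big)\le\Theta:=Ct^2m^4.$$
As $t\le m^{1/\kappa}$, we can choose $\beta$ so that $8\Theta^2M^{-\beta}\le1$.

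Set
$$f=2\,\mathsf U1+8\Theta\,\mathsf V1,\qquad g=1+\sum_{j\ge0}\mathsf F^jf.$$
Then $f\le4\Theta$ and $|f|_1\le8\Theta^2$, so
$$\sum_{j\ge0}(K\otimes K)\mathsf F^jf\le|f|_1\sum_{j\ge0}\|K(LK)^j\|_\infty\le1.$$
It follows that $(K\otimes K)g\le2$ and $g\le2+4\Theta\le8\Theta$. Hence $(\mathsf U+\mathsf V)g\le f=g-\mathsf Fg$, that is, $(\mathsf F+\mathsf U+\mathsf V)g\le g$. Since $g\ge1$, we conclude that $\mathbb EZ_k^2\le g(o,o)\le8\Theta$ for all $k$. ∎

### 6.2 The two-point function

We first show that the infection soon leaves any set of polynomial size. Write $P_t(x,S)=\sum_{y\in S}P_t(x,y)$.

**Lemma 6.2.** *Fix $\beta$. For all large integers $T$, every $x\in V$ and every $S\subset V$ with $|S|\le T^\beta$, there is an integer $t\in[1,\sqrt T]$ such that $P_t(x,S)\le1/2$.*

*Proof.* Put $M=\lfloor T^{1/20}\rfloor$ and $\bar m=\bar m_T\le T^{o(1)}$. Proposition 5.5 gives an $M$-relay with success probability $u$, duration $h\le M$ and $\|K\|_\infty\le T^{-2\beta-3}$. Let $\mathcal T$ be the set of multiples of $h$ in $[1,\sqrt T]$, and let $\Sigma=\sum_{t\in\mathcal T}P_t(x,S)$.

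Let $N_z$ count the points $(w,t)$ with $t\in\mathcal T$ and $w\in S\cap\xi_t^x$ whose relay succeeds and has its output connected to $(z,T)$. By Lemma 4.1, $\sum_z\mathbb EN_z\ge u\Sigma$. To bound $\sum_z\mathbb EN_z^2$, consider pairs $(w,t),(w',t')$.

If $t=t'$, condition on $\xi_t^x$ and apply Lemma 5.1(b). The terms involving $\mathsf D$ contribute at most $CM^3\bar m\Sigma$ in total. By (4.2), the product term contributes at most $C\|K\|_\infty T\bar m^3$ for each pair.

If $t<t'$, then $t+h\le t'$. For some vertex $v$, the output of the first relay is connected to $(v,t')$, and both $(v,t')$ and $(w',t')$ are connected to $(z,T)$. These two events are independent, and the first has probability at most $\|K\|_\infty\bar m$. Summing over $v$ and $z$ with (4.2), each pair contributes at most $C\|K\|_\infty T\bar m^4$.

There are at most $T^{2\beta+1}$ pairs, so $\sum_z\mathbb EN_z^2\le CM^3\bar m\Sigma+1$. Since $N_z>0$ implies $z\in\xi^x_T$, the Cauchy–Schwarz inequality gives
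$$(u\Sigma)^2\le\bar m\,(CM^3\bar m\Sigma+1).$$
Therefore $\Sigma\le CM^5\bar m^2\le T^{1/4+o(1)}$. On the other hand $|\mathcal T|\ge cT^{9/20}$, so some term of $\Sigma$ is at most $1/2$. ∎

**Proposition 6.3.** *For every $\beta$, we have $\pi_t=O(t^{-\beta})$.*

*Proof.* Fix $z\in V$ and a large integer $T$. Let $S$ be the set of $y$ such that $P_k(y,z)\ge T^{-\beta-1}$ for some integer $0\le k\le T$. Then $|S|\le T^{\beta+3}$.

Put $f(k)=\sup_xP_k(x,z)\le1$. For each $x$, split $P_k(x,z)$ at the time given by Lemma 6.2, according to whether the intermediate vertex lies in $S$. For $\sqrt T\le k\le T$ this gives
$$f(k)\le\tfrac12\max_{1\le t\le\sqrt T}f(k-t)+\bar m_TT^{-\beta-1}.$$
Iterating, $f(T)\le2^{-\lfloor\sqrt T\rfloor}+2\bar m_TT^{-\beta-1}$. Noninteger times are covered by $\pi_t\le e\pi_{\lceil t\rceil}$. ∎

## 7 Upper bound on the survival probability

From here on we assume only (H). We adapt three known arguments: the triangle argument of [2, 3], Hutchcroft's entropy comparison [12], and the recursion of Kozma and Nachmias [13]. The details are included because we need the bounds on an arbitrary transitive graph.

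**Proposition 7.1.** *Under (H), we have $m_t\le C$ and $\rho_t\le C/t$.*

*Proof. Step 1: pivotal points.* Let $\varepsilon\in[0,1]$. Call $(x,t)$ *pivotal* for $(z,T)$ if $(o,0)\rightsquigarrow(z,T)$ and every such path passes through $(x,t)$. Let $\operatorname{piv}^\varepsilon(t,T)$ be the sum over $x$ and $z$ of the probability of this event. There is at most one pivotal point at a given time. Together with Russo's formula, this gives
$$\operatorname{piv}^\varepsilon(t,T)\le m_T^\varepsilon,\qquad-\partial_\varepsilon m^\varepsilon_T=\int_0^T\operatorname{piv}^\varepsilon(t,T)\,dt.$$

Write $T=t+s+t'$, and consider three events:

- $F_1$: both $(o,0)\rightsquigarrow(x,t)$ and $(x,t+s)\rightsquigarrow(z,T)$;
- $F_2$: some path from $(o,0)$ to $(z,T)$ avoids $\{x\}\times[t,t+s]$;
- $F_3$: this segment carries no recovery mark and no incoming or outgoing arrow.

The event $F_3$ is independent of $(F_1,F_2)$ and has probability at least $c(s)>0$. On $F_1\cap F_2^c\cap F_3$, the point $(x,t)$ is pivotal.

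On $F_1\cap F_2$, a piece of the avoiding path leaves the first path at some time $t-v$ and joins the second at some time $t+s+v'$. Bound this piece by $C\pi_{v+s+v'}$ in the diagram bound. With $k(v,v')=Cm_vm_{v'}\pi_{v+s+v'}$, we obtain
$$\operatorname{piv}^\varepsilon(t,t+s+t')\ge c(s)\Big(m^\varepsilon_tm^\varepsilon_{t'}-\int_0^t\!\!\int_0^{t'}m^\varepsilon_{t-v}\,k(v,v')\,m^\varepsilon_{t'-v'}\,dv'\,dv\Big).\tag{7.1}$$
By (H), we can fix $s$ so large that $\iint k\le1/2$.

Take $\varepsilon=0$, and let $t=t'$ maximise $m$ on $[0,T_0]$. Then (7.1) gives $\bar m_{2T_0+s}\ge c\,\bar m_{T_0}^2$. If $c\,\bar m_{T_0}>1$ for some $T_0$, iteration gives exponential growth, contrary to Lemma 4.1. So $m_t\le C$.

Next let $\chi(\varepsilon)=\int_0^\infty m_t^\varepsilon\,dt$, which is finite for $\varepsilon>0$. Integrating (7.1) over $t$ and $t'$ gives $-\chi'\ge c\chi^2$. Hence $\chi(\varepsilon)\le C/\varepsilon$ on $(0,1]$.

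*Step 2: the total volume.* Let $W=\int_0^\infty|\xi_t|\,dt$ and $f(n)=\mathbb E[W\wedge n]$. Stop the process when it dies or its accumulated volume reaches $n$. The relative entropy of its law at recovery rate $1$ with respect to its law at rate $1+\varepsilon$ is
$$(\varepsilon-\log(1+\varepsilon))f(n)\le\varepsilon^2f(n)/2.$$
Relative entropy dominates $(\sqrt p-\sqrt q)^2$, where $p$ and $q$ are the probabilities of any one event under the two laws. Therefore
$$f'(n)=\mathbb P(W\ge n)\le2\,\mathbb P^\varepsilon(W\ge n)+\varepsilon^2f(n)\le\frac C{\varepsilon n}+\varepsilon^2f(n).$$
For large $n$, take $\varepsilon=(nf(n))^{-1/3}$. This gives $(f^{2/3})'\le Cn^{-2/3}$, so $f(n)\le C\sqrt n$ and $\mathbb P(W\ge n)\le Cn^{-1/2}$.

*Step 3: survival.* Suppose that the process is alive at time $3t$ and $W<\kappa t^2$. Then $0<|\xi_s|\le\kappa t$ for some $s\in[t,2t]$. The strong Markov property at the first such time gives
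$$\rho_{3t}\le\frac C{t\sqrt\kappa}+\kappa t\rho_t^2.$$
If $t\rho_t\le H$, then taking $\kappa=1/(6H)$ gives $3t\rho_{3t}\le3C\sqrt{6H}+H/2$. This is at most $H$ when $H$ is large. Induction over powers of $3$ and monotonicity of $\rho_t$ finish the proof. ∎

Together with Lemma 4.1, this gives $m_t\asymp1$ and $\rho_t\asymp1/t$.

## 8 Lower bound on $\lambda_p$

We now finish the proof of Theorem 2.3. Fix $r\ge1$, let $T$ be large, and put $s=\sqrt T$. We use recovery rate $1-1/T$, so the surviving set has the law of $X_\lambda$ with
$$\lambda=\frac{\lambda_1}{1-1/T}>\lambda_1.$$
By (4.1), (H) and Proposition 7.1, this supercritical process satisfies
$$m_t\le C,\qquad\rho_t\le\frac C{1+t},\qquad\pi_t\le C(1+t)^{-2-\eta}\qquad(0\le t\le T).\tag{8.1}$$

Call a family of infection paths from time $0$ to time $T$ *coalescing* if any two that meet stay together afterwards. Given such a family, write $x\equiv_t x'$ if the paths from $x$ and $x'$ have met by time $t$.

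Let $E(x,z)$ be the event that at least one of the following holds.

1. There are coalescing paths from $x$ and $z$ with $x\equiv_sz$.
2. There are vertices $y,x'$ at distance at most $r$ from each other, and coalescing paths from $x,y,x',z$, such that
$$y\equiv_sx,\qquad x'\not\equiv_sx,\qquad\text{and}\qquad z\equiv_Tx\ \text{ or }\ z\equiv_Tx'.$$

This event is increasing, since it asserts the existence of a family of paths.

**Lemma 8.1.** *We have $\Theta:=\sum_z\mathbb P(E(o,z))\le CT^{-\eta/2}\log T$.*

*Proof.* We use the diagram bound with (8.1). In a diagram shaped like a tree, the sum over all positions is at most a constant. Only the time integrals and survival factors remain. Note that $\int_0^T\rho_t\,dt\le C\log T$.

Alternative 1 contributes at most $Cs\rho_{T-s}\le Cs/T$. Alternative 2 splits into three cases.

*Suppose $x'\not\equiv_Tx$ and $z\equiv_Tx$.* The paths from $x,y,z$ form a tree with two junctions, the earlier of which occurs by time $s$. Summed over $y$ and $z$, this tree has weight at most $Cs\log T$. The path from $x'$ is disjoint from it and contributes $|B(o,r)|\rho_T$. The total is at most $Cs\log T/T$.

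*Suppose $x'\not\equiv_Tx$ and $z\equiv_Tx'$.* There are two disjoint trees. The one from $x,y$ has weight at most $Cs/T$, and the one from $x',z$ has weight at most $C\log T$. The total is again at most $Cs\log T/T$.

*Suppose $x'\equiv_Tx$.* All four paths form one tree. Let $t_1\le s$ be the time at which the paths from $x$ and $y$ merge. Let $t_2>s$ be the time at which the path from $x'$ joins them. Let $t_3$ be the time at which the path from $z$ first meets one of the other three.

The branch from $x'$ up to time $t_2$ consists of at most two pieces. One of them has duration at least $t_2/2$, and we bound it by $Ct_2^{-2-\eta}$. The remaining pieces, together with the link between $y$ and $x'$, form a tree. So the sum over all positions is at most a constant, and this case contributes at most
$$Cs\int_s^Tt_2^{-2-\eta}\int_0^T\rho_{T-\max(t_2,t_3)}\,dt_3\,dt_2\le Cs\int_s^Tt^{-2-\eta}\big(t\rho_{T-t}+\log T\big)\,dt\le Cs^{-\eta}\log T.$$
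Substituting $s=\sqrt T$ proves the lemma. ∎

*Proof of Theorem 2.3.* Suppose $v\in\mathcal C_r$. Choose a self-avoiding sequence in $X_\lambda$ from $o$ to $v$, with consecutive vertices at distance at most $r$. Each of its vertices has an infection path to time $T$. We make these paths coalescing by treating them in order, and letting each follow an earlier path from the first time it meets one.

We cut the sequence into blocks, the first of which starts at $o$. Suppose a block starts at $x$, and let $y$ be the last vertex of the sequence with $y\equiv_sx$.

- If $y=v$, the block ends at $z=v$.
- Otherwise, let $x'$ be the successor of $y$. The block ends at the last vertex $z$ of the sequence with $z\equiv_Tx$ or $z\equiv_Tx'$.

If $z\ne v$, the next block starts at the successor of $z$. In both cases the chosen paths witness $E(x,z)$.

No vertex after $z$ is $\equiv_T$-equivalent to a vertex used in this witness. The witnesses of different blocks are therefore disjoint. By the BK inequality,
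$$\mathbb E|\mathcal C_r|\le\sum_{n\ge1}\ \sum_{\substack{x_1=o,\ z_1,\dots,z_n\\ x_{i+1}\in B(z_i,r)}}\ \prod_{i=1}^n\mathbb P\big(E(x_i,z_i)\big)=\sum_{n\ge1}|B(o,r)|^{n-1}\Theta^n.$$
By Lemma 8.1, the right-hand side is finite for large $T$ and tends to zero as $T\to\infty$, that is, as $\lambda\downarrow\lambda_1$. This is conclusion (b). In particular, for some $\lambda>\lambda_1$ all components of $X_\lambda$ are almost surely finite, so $\lambda_1<\lambda_p$. ∎

## A Calculations for Proposition 5.5

**Lemma A.1.** *Let $G$ be unimodular and satisfy (2.1). Let $\Pi$ be a product of invariant stochastic kernels, $D$ of which equal $Q$. Then*
$$\|\Pi\|_\infty\le3\exp\big(-cD^{\alpha/(\alpha+2)}\big).$$

*Proof.* The Coulhon–Saloff-Coste inequality [5] holds on transitive graphs [16, Lemma 10.46]. It says that a finite nonempty set $S$ has at least $|S|/(2n)$ boundary edges, where $n$ is the least radius with $|B(o,n)|\ge2|S|$. By (2.1), $n\le C(\log2|S|)^{1/\alpha}$. Write $\mathcal E(g)=\langle g,(I-Q)g\rangle$. Cheeger's inequality gives, for finitely supported $g\neq0$,
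$$\mathcal E(g)\ge c\,\big(\log2|\operatorname{supp}g|\big)^{-2/\alpha}\|g\|_2^2.$$

Let $f$ be a probability vector, and put $\theta=\|f\|_2^2$ and $g=(f-\theta/4)_+$. Then $|\operatorname{supp}g|\le4/\theta$, $\|g\|_2^2\ge\theta/2$ and $\mathcal E(f)\ge\mathcal E(g)$. Since $0\le Q\le I$ as an operator,
$$\|fQ\|_2^2\le\theta-\mathcal E(f)\le\theta\Big(1-c\big(\log(8/\theta)\big)^{-2/\alpha}\Big).$$

So each factor $Q$ increases $\ell=\log(8/\|f\|_2^2)$ by at least $c\ell^{-2/\alpha}$. The other factors are doubly stochastic by unimodularity, so they do not decrease $\ell$. Starting from a point mass, we end with $\ell^{1+2/\alpha}\ge cD$. The lemma follows from $\|f\|_\infty\le\|f\|_2$. ∎
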